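\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tl}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\curl}{\nabla\times}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Grad}{Grad}

\title[Blow-up of fields in electromagnetic cloaking]{The blow-up of electromagnetic fields at a cloaking interface as the jump of a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\it
Lassas and Zhou showed that when a regularized spherical cloak containing a current source tends to the ideal cloak, the electromagnetic fields converge weakly in $H^{-1}$ to a function plus a delta distribution on the cloaking interface. We give a short proof of this theorem that uses neither series expansions nor special functions. Each field is split, across the interface, into a divergence-free part and a gradient. The divergence-free part stays bounded in $H^1$, the potential stays bounded in $L^2$, and the delta distribution comes from the jump of the limiting potential. The proof covers arbitrary boundary data, and it covers resonant frequencies whenever the limiting interior problem is solvable.}
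\medskip

\section{Introduction}

A transformation optics cloak is a layer of material obtained by pushing empty space forward under a map that opens a point into a ball. The construction was found for electrostatics in \cite{GLU} and for light in \cite{Leo,PSS}. The radial permittivity and permeability of the layer vanish on its inner surface $\Sigma$, so one has to decide what Maxwell's equations mean there.

Several answers have been given. The finite energy solutions of \cite{GKLU} do not exist for a generic source in the cloaked region. Weder's operator theoretic model \cite{Wed} decouples the two sides of $\Sigma$: the tangential fields vanish on the outer side, and the normal components of their curls vanish on the inner side. Zhang, Chen, Wu and Kong \cite{ZCWK} found that the normal fields concentrate on $\Sigma$ as ``surface voltages''. They related these voltages to scalar potentials and, through Faraday's law, to the jump of the tangential fields.

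One can instead open a ball of small radius $\rho$, as in \cite{KSVW}, and let $\rho\to0$. Liu and Zhou \cite{LiZ} studied the limit on each side of $\Sigma$. Lassas and Zhou \cite[Theorem 2.1]{LaZ} found the limit across $\Sigma$, including its delta distribution, and theirs is the theorem proved here. They expand the fields in vector spherical harmonics, solve the transmission conditions in each mode, and sum the modes using asymptotics of Bessel and Hankel functions in both the order and the argument. The computation is written out for the normal components, with zero boundary data, at non-resonant frequencies.

The closest later work is that of Nguyen and Tran \cite{NT}. They treat the scattering problem with a general cloaked medium, at resonant and non-resonant frequencies, and obtain optimal rates of invisibility. Their tools are low frequency estimates for exterior Maxwell problems, Helmholtz decompositions, and compactness arguments by contradiction. Their main theorems describe the fields in the cloaked region and away from it, and do not give the distribution on $\Sigma$.

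We also argue by compactness, but directly in the physical space, where no estimates for exterior Maxwell problems are needed. There are three steps.

\begin{enumerate}
\item The material parameters degenerate but remain bounded. Hence the energy controls the curls of the fields in $L^2$, and so their divergence-free parts in $H^1$, across $\Sigma$. Rellich's theorem then supplies the compactness needed to bound the energy.
\item Only the radial direction degenerates. Hence Poincar\'e's inequality on concentric spheres controls the potentials in $L^2$. This gives weak convergence of the fields in $H^{-1}$.
\item The limiting potentials are in $H^1$ on each side of $\Sigma$. Their jumps are the densities of the delta distributions, in agreement with the physical picture of \cite{ZCWK}.
\end{enumerate}

At a resonant frequency one more argument is needed to decide which interior solution is the limit. The idea of selecting it by a static field outside the cloaked region is due to \cite{NT}; we derive the condition directly from Green's formula. No result of the cloaking papers above is used in the proof, and we do not obtain convergence rates.

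Section \ref{sec:cloak} describes the cloak and states the theorem. Section \ref{sec:motif} shows the mechanism at a flat interface, and Section \ref{sec:proof} contains the proof. The classical facts about vector fields that we use are stated in the Appendix.

\section{The ideal electromagnetic cloak and its regularization}\label{sec:cloak}

Let $B_R\subset\R^3$ be the open ball of radius $R$ about the origin, and put $\Sigma=\partial B_1$ and $\Omega_+=B_2\setminus\ol{B_1}$. We write $r=|x|$, $\hat x=x/r$ and $u_T=u-(\hat x\cdot u)\hat x$. On a sphere, $\nu=\hat x$ is the normal and $\Grad$ is the surface gradient. The outer and inner sides of $\Sigma$ are $\Sigma^+$ and $\Sigma^-$, and $\delta_\Sigma$ is its surface measure. Fields are complex valued and the dot product is bilinear.

\subsection{The approximate cloak}
For $0\le\rho<1$ let
\[
F_\rho(y)=(a+b|y|)\frac{y}{|y|},\qquad a=\frac{2(1-\rho)}{2-\rho},\quad b=\frac1{2-\rho}.
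\]
This maps the \emph{virtual} shell $\{\rho<|y|<2\}$ onto the \emph{physical} layer $\Omega_+$ and fixes $\partial B_2$. Its inverse is $x\mapsto s\hat x$, where
\[
s=2(r-1)+\rho(2-r),\qquad 2(r-1)\le s\le r .
\]
The layer carries the push-forward of the vacuum. As in \cite{LaZ}, the cloaked region carries a uniform medium given by constants $\eps_0,\mu_0>0$. Explicitly,
\begin{equation}\label{eq:medium}
\begin{aligned}
&\tl\eps_\rho=\tl\mu_\rho=b\,\frac{s^2}{r^2}\,\hat x\hat x^T+\frac1b\,(I-\hat x\hat x^T)&&\text{in }\Omega_+,\\
&\tl\eps_\rho=\eps_0I,\qquad\tl\mu_\rho=\mu_0I&&\text{in }B_1 .
\end{aligned}
\end{equation}
Fields are pushed forward as 1-forms:
\begin{equation}\label{eq:push}
\tl u(x)=(F_\rho)_*u(x)=\frac1b\big(\hat x\cdot u(s\hat x)\big)\hat x+\frac sr\,u_T(s\hat x).
\end{equation}
By the coordinate invariance of Maxwell's equations, \eqref{eq:push} identifies vacuum solutions in the virtual shell with solutions for the medium \eqref{eq:medium} in $\Omega_+$. It also preserves energy:
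\begin{equation}\label{eq:isometry}
\int_{\Omega_+}\tl\eps_\rho\tl u\cdot\ol{\tl u}\,dx=\int_{\rho<|y|<2}|u|^2\,dy .
\end{equation}
The ideal cloak is the case $\rho=0$, for which we write $F,\tl\eps,\tl\mu$. Note that $\tl\eps_\rho\to\tl\eps$ and $\tl\mu_\rho\to\tl\mu$ uniformly as $\rho\to0$.

Fix a frequency $\omega>0$, boundary data $f\in H^{-1/2}(\mathrm{Div};\partial B_2)$, and a current $\tl J\in L^2(B_2)^3$ supported in $B_{r_1}$, where $r_1<1$. For $\rho>0$ the fields in the approximate cloak satisfy
\begin{equation}\label{eq:approx}
\begin{cases}
\curl\tl E_\rho=i\omega\tl\mu_\rho\tl H_\rho,\quad \curl\tl H_\rho=-i\omega\tl\eps_\rho\tl E_\rho+\tl J&\text{in }B_2,\\
\nu\times\tl E_\rho=f&\text{on }\partial B_2 .
\end{cases}
\end{equation}
Their limit is described by the \emph{background problem}
\begin{equation}\label{eq:background}
\begin{cases}
\curl E=i\omega H,\quad\curl H=-i\omega E&\text{in }B_2,\\
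\nu\times E=f&\text{on }\partial B_2,
\end{cases}
\end{equation}
and the \emph{interior problem}
\begin{equation}\label{eq:interior}
\begin{cases}
\curl E_0=i\omega\mu_0H_0,\quad\curl H_0=-i\omega\eps_0E_0+\tl J&\text{in }B_1,\\
\nu\cdot E_0=\nu\cdot H_0=0&\text{on }\Sigma .
\end{cases}
\end{equation}
In all three problems the fields are taken in $H(\mathrm{curl})$, the space of $L^2$ fields with curl in $L^2$. We call $\omega$ a \emph{background eigenvalue} if \eqref{eq:background} has a nonzero solution with $f=0$. We call it \emph{resonant} if \eqref{eq:interior} has a nonzero solution with $\tl J=0$.

\begin{theorem}[Lassas and Zhou]\label{thm:main}
Assume that $\omega$ is not a background eigenvalue and that \eqref{eq:interior} has a solution. Let $(E,H)$ solve \eqref{eq:background}. Then \eqref{eq:approx} is uniquely solvable for all small $\rho>0$, and there is a solution $(E_0,H_0)$ of \eqref{eq:interior}, independent of $f$, for which the following holds. The fields
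\[
(\tl E,\tl H)=\begin{cases}(F_*E,F_*H)&\text{in }\Omega_+,\\ (E_0,H_0)&\text{in }B_1\end{cases}
\]
belong to $L^2(B_2)^3$, and as $\rho\to0$,
\begin{equation}\label{eq:limit}
\tl E_\rho\wto\tl E-\phi\,\nu\,\delta_\Sigma,\qquad
\tl H_\rho\wto\tl H-\psi\,\nu\,\delta_\Sigma\qquad\text{weakly in }H^{-1}(B_2)^3 .
\end{equation}
Here $\phi,\psi\in C^\infty(\Sigma)$ are determined by
\begin{equation}\label{eq:potentials}
\Grad\phi=(E_0)_T,\qquad\Grad\psi=(H_0)_T,\qquad\int_\Sigma\phi=\int_\Sigma\psi=0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:bc}
\nu\cdot(\curl\tl E)|_{\Sigma^-}=\nu\cdot(\curl\tl H)|_{\Sigma^-}=0,\qquad
\nu\times\tl E|_{\Sigma^+}=\nu\times\tl H|_{\Sigma^+}=0 .
\end{equation}
\end{theorem}

Thus the smooth densities called $\alpha[J]$ and $\beta[J]$ in \cite{LaZ} are $-\phi\nu$ and $-\psi\nu$. If $\omega$ is not resonant, $(E_0,H_0)$ is the only solution of \eqref{eq:interior}. If $\omega$ is resonant, only one of the solutions can be the limit, and it is characterized by \eqref{eq:select} below.

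\section{Motivation: a potential jump at a flat interface}\label{sec:motif}

Give the half-space $x_1>0$ the permittivity $\mathrm{diag}(\rho^2,1,1)$, which imitates \eqref{eq:medium} next to $\Sigma$. For $g\in C_0^\infty(\R^2)$ let
\[
p_\rho=g(x_2,x_3)\quad\text{for }x_1\le0,\qquad p_\rho=g(x_2,x_3)e^{-x_1/\rho}\quad\text{for }x_1>0 .
\]
The field $\nabla p_\rho$ has no curl, and its energy in $x_1>0$ is only $\frac\rho2\int(|g|^2+|\nabla g|^2)$. Its normal component nevertheless has size $1/\rho$ in a layer of width $\rho$. The potential is much better behaved: it converges in $L^2_{\rm loc}$ to $\mathbf 1_{\{x_1<0\}}g$. Differentiating this limit gives
\[
\nabla p_\rho\to\mathbf 1_{\{x_1<0\}}\nabla g-g\,\delta(x_1)\,(1,0,0)
\]
in the sense of distributions, which has the form \eqref{eq:limit}--\eqref{eq:potentials}. In the cloak we shall likewise pass to the limit in the potentials first and differentiate afterwards.

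\section{The limit of the fields at the interface}\label{sec:proof}

\subsection{Surface potentials}

\begin{lemma}\label{lem:smooth}
Every solution of \eqref{eq:interior} is smooth in $\{r_1<r\le1\}$, and \eqref{eq:potentials} determines unique functions $\phi,\psi\in C^\infty(\Sigma)$.
\end{lemma}

\begin{proof}
Both fields are divergence free in $\{r_1<r<1\}$. Let $\zeta$ range over the smooth functions on $\ol{B_1}$ that vanish near $\ol{B_{r_1}}$. Suppose that all $\zeta E_0$ and $\zeta H_0$ lie in $H^m(B_1)^3$, as they do for $m=0$. By the equations and the product rule, their curls and divergences lie in $H^m$ too. Their normal traces vanish, so they lie in $H^{m+1}$ by \eqref{eq:divcurl}. Smoothness follows by induction.

The surface curl of $(E_0)_T$ on $\Sigma$ is $\nu\cdot(\curl E_0)=i\omega\mu_0\,\nu\cdot H_0=0$. Since $\Sigma$ is simply connected, $(E_0)_T$ is the surface gradient of a smooth function, unique up to a constant. The same holds for $H_0$.
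\end{proof}

\subsection{Uniform estimates}
In order to normalize solutions later, we consider \eqref{eq:approx} with data $(tf,t\tl J)$, where $t\ge0$. Constants may depend on $\omega,\eps_0,\mu_0,f,\tl J$, but not on $\rho$, $t$ or the solution. Define the energy norm $N_\rho$ of a solution by
\[
N_\rho^2=\int_{B_2}\Big(\tl\eps_\rho\tl E_\rho\cdot\ol{\tl E_\rho}+\tl\mu_\rho\tl H_\rho\cdot\ol{\tl H_\rho}\Big)\,dx .
\]
The eigenvalues in \eqref{eq:medium} are uniformly bounded above. Only the radial one can be small, and only near $\Sigma^+$. Hence
\begin{equation}\label{eq:basic}
\begin{gathered}
\|\tl\eps_\rho\tl E_\rho\|_{L^2(B_2)}+\|\tl E_\rho\|_{L^2(B_1)}+\|(\tl E_\rho)_T\|_{L^2(\Omega_+)}\le CN_\rho,\\
\|\tl E_\rho\|_{L^2(B_2\setminus B_R)}\le C_RN_\rho\qquad(1<R<2),
\end{gathered}
\end{equation}
and likewise for $\tl\mu_\rho$ and $\tl H_\rho$. By Maxwell's equations,
\begin{equation}\label{eq:curls}
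\|\curl\tl E_\rho\|_{L^2(B_2)}+\|\curl\tl H_\rho\|_{L^2(B_2)}\le C(N_\rho+t).
\end{equation}

We use the ordinary Helmholtz decomposition in the whole ball $B_2$:
\begin{equation}\label{eq:helmholtz}
\tl E_\rho=U_\rho+\nabla p_\rho,\qquad\tl H_\rho=V_\rho+\nabla q_\rho,\qquad\int_\Sigma p_\rho=\int_\Sigma q_\rho=0 .
\end{equation}
Here $\nabla p_\rho$ and $\nabla q_\rho$ are the orthogonal projections of the fields onto $\nabla H^1(B_2)$ in the unweighted space $L^2(B_2)^3$. Thus $U_\rho$ and $V_\rho$ are divergence free and have zero normal trace on $\partial B_2$.

\begin{lemma}\label{lem:estimates}
The functions $p_\rho,q_\rho$ have mean zero on each sphere $\partial B_r$, $1\le r<2$, and
\begin{gather}
\|U_\rho\|_{H^1(B_2)}+\|V_\rho\|_{H^1(B_2)}+\|p_\rho\|_{L^2(B_2)}+\|q_\rho\|_{L^2(B_2)}\le C(N_\rho+t),\label{eq:upper}\\
N_\rho\le C\big(\|V_\rho\|_{L^2(B_2)}+t\big).\label{eq:garding}
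\end{gather}
\end{lemma}

\begin{proof}
The fields $U_\rho,V_\rho$ have the same curls as $\tl E_\rho,\tl H_\rho$, so their $H^1$ bounds follow from \eqref{eq:curls} and \eqref{eq:divcurl}.

Both $U_\rho$ and $\curl\tl H_\rho$ are divergence free in $B_2$, so they have zero flux through almost every $\partial B_r$. In $\Omega_+$ we have
\[
\hat x\cdot(\curl\tl H_\rho)=-i\omega b\,(s/r)^2\,\hat x\cdot\tl E_\rho ,
\]
and the coefficient is a nonzero constant on each sphere. Therefore $\partial_rp_\rho=\hat x\cdot(\tl E_\rho-U_\rho)$ has mean zero on almost every sphere in $\Omega_+$. The spherical mean of $p_\rho$ is thus constant for $1\le r<2$, and it is zero at $r=1$. Poincar\'e's inequality, in $B_1$ and on each of these spheres, gives
\[
\|p_\rho\|_{L^2(B_2)}\le C\big(\|\nabla p_\rho\|_{L^2(B_1)}+\|(\nabla p_\rho)_T\|_{L^2(\Omega_+)}\big)\le C(N_\rho+t),
\]
where we used $\nabla p_\rho=\tl E_\rho-U_\rho$ and \eqref{eq:basic}. The same argument applies to $q_\rho$, which proves \eqref{eq:upper}.

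For $v\in H(\mathrm{curl};B_2)$, Green's formula \eqref{eq:green} reads
\[
\int_{B_2}\big(i\omega\tl\mu_\rho\tl H_\rho\cdot\ol v-\tl E_\rho\cdot(\curl\ol v)\big)=t\int_{\partial B_2}f\cdot\ol v .
\]
We take $v=\nabla q_\rho=\tl H_\rho-V_\rho$ and then $v=\tl H_\rho$. Both have norm at most $C(N_\rho+t)$ in $H(\mathrm{curl};B_2\setminus\ol{B_{3/2}})$, so the right side is at most $Ct(N_\rho+t)$ in modulus. The first choice has no curl, and gives
\[
\int_{B_2}\tl\mu_\rho\tl H_\rho\cdot\ol{\tl H_\rho}\le CN_\rho\|V_\rho\|_{L^2(B_2)}+Ct(N_\rho+t).
\]
Since $\tl J$ is supported in $B_1$, the second choice gives
\[
\Big|\int_{B_2}\tl\mu_\rho\tl H_\rho\cdot\ol{\tl H_\rho}-\int_{B_2}\tl\eps_\rho\tl E_\rho\cdot\ol{\tl E_\rho}\Big|\le Ct(N_\rho+t).
\]
Hence $N_\rho^2\le CN_\rho(\|V_\rho\|_{L^2(B_2)}+t)+Ct^2$, which implies \eqref{eq:garding}.
\end{proof}

Testing with the gradient part, so that only the compact part remains, is the device familiar from the div--curl lemma \cite{Mur}.

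\subsection{The delta distribution}
Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$.

\begin{lemma}\label{lem:limit}
Assume that $\omega$ is not a background eigenvalue. Along a sequence $\rho\to0$, let $(\tl E_\rho,\tl H_\rho)$ solve \eqref{eq:approx} with data $(t_\rho f,t_\rho\tl J)$, where $t_\rho\to t$ and $N_\rho$ is bounded. Then, along a subsequence, the fields converge weakly in $H(\mathrm{curl};B_1)$ to a solution $(E_0,H_0)$ of \eqref{eq:interior} with source $t\tl J$, and \eqref{eq:limit}--\eqref{eq:bc} hold for the $L^2$ fields
\[
(\tl E,\tl H)=t\,(F_*E,F_*H)\ \text{ in }\Omega_+,\qquad(\tl E,\tl H)=(E_0,H_0)\ \text{ in }B_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:upper}, a subsequence satisfies $(U_\rho,V_\rho)\wto(U,V)$ in $H^1(B_2)$ and $(p_\rho,q_\rho)\wto(p,q)$ in $L^2(B_2)$. Since $\nabla:L^2\to H^{-1}$ is bounded,
\begin{equation}\label{eq:weak}
\tl E_\rho\wto U+\nabla p,\qquad\tl H_\rho\wto V+\nabla q\qquad\text{weakly in }H^{-1}(B_2)^3 .
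\end{equation}
Define $\tl E,\tl H$ as the restrictions of these limits to $B_2\setminus\Sigma$, and $E_0,H_0$ as their restrictions to $B_1$. By \eqref{eq:basic} and \eqref{eq:curls}, the convergence also holds weakly in $H(\mathrm{curl})$ on $B_1$ and on every shell $\{R<r<2\}$ with $R>1$. The coefficients converge uniformly, so $(\tl E,\tl H)$ solves the equations of the ideal cloak in $B_2\setminus\Sigma$, with data $(tf,t\tl J)$. Its energy is finite, by weak lower semicontinuity on each of these sets.

\emph{The field in the layer.} By \eqref{eq:isometry}, the pull-back of $(\tl E,\tl H)$ under $F$ is a square integrable vacuum solution in $B_2\setminus\{0\}$ with boundary data $tf$. For any $v\in C_0^\infty(B_2)^3$, the test fields $(1-\chi(y/\tau))v(y)$ vanish near the origin and tend to $v$ in $H^1$ as $\tau\to0$, because $\|\nabla[\chi(\cdot/\tau)]\|_{L^2}=O(\tau^{1/2})$. Thus the pull-back solves the equations in all of $B_2$, and by uniqueness it equals $t(E,H)$.

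The fields $E,H$ are smooth in $B_2$, since they solve $\Delta u+\omega^2u=0$. Formulas \eqref{eq:push} and \eqref{eq:medium} with $s=2(r-1)$ now show that $\tl E,\tl H$ are smooth up to $\Sigma^+$, hence square integrable, and that
\begin{equation}\label{eq:outer}
\tl E_T=\tl H_T=0,\qquad\nu\cdot\tl\eps\tl E=\nu\cdot\tl\mu\tl H=0\qquad\text{on }\Sigma^+ .
\end{equation}

\emph{The field in the cloaked region.} Almost everywhere in $B_2$ we have
\begin{equation}\label{eq:fluxes}
\curl U=i\omega\tl\mu\tl H,\qquad\curl V=-i\omega\tl\eps\tl E+t\tl J .
\end{equation}
The left sides are divergence-free $L^2$ fields in the whole of $B_2$, so their normal traces on $\Sigma^-$ and $\Sigma^+$ agree. By \eqref{eq:outer} these traces vanish. Thus $(E_0,H_0)$ solves \eqref{eq:interior} with source $t\tl J$, and \eqref{eq:bc} holds. Let $\phi,\psi$ be the potentials given by Lemma \ref{lem:smooth}.

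\emph{The field on the interface.} On each side of $\Sigma$ we have $\nabla p=\tl E-U\in L^2$, so $p$ belongs to $H^1(B_1)$ and to $H^1(\Omega_+)$. Integration by parts on the two sides gives
\[
U+\nabla p=\tl E+[p]\,\nu\,\delta_\Sigma\quad\text{in }B_2,\qquad[p]=p|_{\Sigma^+}-p|_{\Sigma^-}.
\]
The field $U\in H^1(B_2)^3$ has no jump, so \eqref{eq:outer} yields
\[
\Grad[p]=\tl E_T|_{\Sigma^+}-\tl E_T|_{\Sigma^-}=-\Grad\phi .
\]
Both traces of $p$ have mean zero. For the inner trace this holds because $p_\rho\wto p$ in $H^1(B_1)$. For the outer trace it holds because $p$, like $p_\rho$, has zero spherical means in $\Omega_+$. Hence $[p]=-\phi$. In the same way $[q]=-\psi$, and \eqref{eq:weak} becomes \eqref{eq:limit}.
\end{proof}

\begin{lemma}\label{lem:unique}
Under the hypotheses of Theorem \ref{thm:main}, the pair $(E_0,H_0)$ in Lemma \ref{lem:limit} vanishes if $t=0$. If $t=1$, it depends neither on the sequence nor on $f$.
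\end{lemma}

If $\omega$ is not resonant this is immediate, since \eqref{eq:interior} has at most one solution. The resonant case is proved in Section \ref{sec:resonance}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that there is a constant $C$ such that, for all small $\rho$ and all $t\ge0$, every solution with data $(tf,t\tl J)$ satisfies
\begin{equation}\label{eq:apriori}
N_\rho\le Ct .
\end{equation}
Otherwise, after normalization, there are solutions along a sequence $\rho\to0$ with $N_\rho=1$ and $t_\rho\to0$. Lemmas \ref{lem:limit} and \ref{lem:unique} give a subsequence with $\tl E=\tl H=0$. The weak $H^1$ limit $V$ of $V_\rho$ then has zero curl by \eqref{eq:fluxes}. It also has zero divergence and zero normal trace, so $V=0$ by \eqref{eq:divcurl}. By Rellich's theorem $\|V_\rho\|_{L^2(B_2)}\to0$, which contradicts \eqref{eq:garding}.

With $t=0$, \eqref{eq:apriori} gives uniqueness for \eqref{eq:approx}, and existence follows from the Fredholm alternative. With $t=1$, it shows that Lemma \ref{lem:limit} applies to every sequence $\rho\to0$. By Lemma \ref{lem:unique} all the resulting subsequences have the same limit. Hence the whole family converges, and the theorem follows.
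\end{proof}

\subsection{Resonant frequencies}\label{sec:resonance}

\begin{proof}[Proof of Lemma \ref{lem:unique} at resonance]
Let $(E_0,H_0)$ be a limit as in Lemma \ref{lem:limit}, and let $(E',H')$ be any solution of \eqref{eq:interior} with zero source. Let $P,Q$ and $P',Q'$ be the decaying harmonic extensions to $\{|z|>1\}$ of their surface potentials $\phi,\psi$ and $\phi',\psi'$. We shall show that
\begin{equation}\label{eq:select}
\int_{|z|>1}\big(\nabla P\cdot\nabla\ol{P'}+\nabla Q\cdot\nabla\ol{Q'}\big)\,dz=0 .
\end{equation}
This implies the lemma. Indeed, take for $(E',H')$ a limit with $t=0$, or the difference of two limits with $t=1$. Then \eqref{eq:select} gives $\nabla P'=\nabla Q'=0$, so $E'$ and $H'$ have zero tangential traces. Their extensions by zero therefore solve the source-free Maxwell equations with parameters $\eps_0,\mu_0$ in $\R^3$. They are compactly supported solutions of $\Delta u+\omega^2\eps_0\mu_0u=0$, and the Fourier transform shows that they vanish.

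To prove \eqref{eq:select}, let $(u,w)$ satisfy the differential equations in \eqref{eq:interior} with source $\lambda\tl J$, $\lambda\ge0$. Green's formula in $B_1$ gives
\[
\int_\Sigma\big((\nu\times w)\cdot\ol{E'}-(\nu\times u)\cdot\ol{H'}\big)=\lambda\int_{B_1}\tl J\cdot\ol{E'} .
\]
By hypothesis we may take for $(u,w)$ a solution of \eqref{eq:interior}, with $\lambda=1$. All four tangential fields are then surface gradients, so the left side vanishes by Stokes' theorem. Thus $\int\tl J\cdot\ol{E'}=0$, and the choice $(u,w)=(\tl E_\rho,\tl H_\rho)$ gives
\begin{equation}\label{eq:recip}
\int_\Sigma\big((\nu\times\tl H_\rho)\cdot\nabla\ol{P'}-(\nu\times\tl E_\rho)\cdot\nabla\ol{Q'}\big)=0 .
\end{equation}

We divide this identity by $i\omega\rho$ and compute its limit from the outer side. Let $e,h$ be the pull-backs of $\tl E_\rho,\tl H_\rho$ to the shell $Z=\{1<|z|<2/\rho\}$ under $z\mapsto F_\rho(\rho z)$. This map fixes $\Sigma$, so the tangential traces there are unchanged. Scaling the vacuum equations and \eqref{eq:isometry}, we get
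\[
\curl e=i\omega\rho\,h,\qquad\curl h=-i\omega\rho\,e,\qquad\|e\|_{L^2(Z)}+\|h\|_{L^2(Z)}=O(\rho^{-1/2}).
\]
Let $G$ be $\ol{P'}$ or $\ol{Q'}$. By \eqref{eq:W} we have $\nabla G=\curl W$, where $G$ and $W$ are square integrable on $\{|z|>1\}$. Put $\chi_\rho(z)=\chi(\rho z)$. Green's formula in $Z$ gives
\begin{align*}
\frac1{i\omega\rho}\int_\Sigma(\nu\times\tl H_\rho)\cdot\nabla G&=\int_Ze\cdot\nabla(\chi_\rho G),\\
\int_\Sigma(\nu\times\tl E_\rho)\cdot W&=\int_Ze\cdot\big(\curl(\chi_\rho W)\big)-i\omega\rho\int_Z\chi_\rho\,h\cdot W .
\end{align*}
The field $\nabla(\chi_\rho G)-\curl(\chi_\rho W)=G\nabla\chi_\rho-\nabla\chi_\rho\times W$ has $L^2$ norm $O(\rho)$, so the two right sides differ by $O(\rho^{1/2})$. Also $\nu\times\tl E_\rho\wto\nu\times E_0=\nu\times\nabla P$ on $\Sigma$. Hence
\[
\frac1{i\omega\rho}\int_\Sigma(\nu\times\tl H_\rho)\cdot\nabla G\longrightarrow\int_\Sigma(\nu\times\nabla P)\cdot W=\int_{|z|>1}\nabla P\cdot\nabla G ,
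\]
the last equality being Green's formula again. The same argument for the pair $(h,-e)$ gives
\[
-\frac1{i\omega\rho}\int_\Sigma(\nu\times\tl E_\rho)\cdot\nabla G\longrightarrow\int_{|z|>1}\nabla Q\cdot\nabla G .
\]
Take $G=\ol{P'}$ in the first limit and $G=\ol{Q'}$ in the second, and add. By \eqref{eq:recip} we obtain \eqref{eq:select}.
\end{proof}

\begin{remark}
If $\phi=\psi=0$, then the extension of $(E_0,H_0)$ by zero is a compactly supported field generated by $\tl J$ in the uniform medium, so $\tl J$ is non-radiating. For every other source a delta distribution is present in \eqref{eq:limit}. The tangential traces of $\tl E_\rho,\tl H_\rho$ on $\Sigma$ then have the weak limits $\nu\times\Grad\phi$ and $\nu\times\Grad\psi$, which are not both zero, although the outer traces in \eqref{eq:bc} vanish. This recovers an observation of \cite{LaZ}.
\end{remark}

\begin{remark}
At a non-resonant frequency the solvability of \eqref{eq:interior} was not used, so it follows from the proof. In that case the proof also applies without change when $\eps_0,\mu_0$ are replaced inside $B_{r_1}$ by bounded, real symmetric, uniformly positive matrix functions.
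\end{remark}

\appendix
\section{Traces, regularity and vector potentials}

The first three facts below are classical, and none involves degenerate coefficients. The fourth is a short computation.

\smallskip
\noindent\emph{Traces} (\cite{BCS}, \cite[Chapter I]{GR}). Let $D$ be a ball or a spherical shell with outer normal $n$. The map $u\mapsto n\times u$ is bounded from $H(\mathrm{curl};D)$ onto $H^{-1/2}(\mathrm{Div};\partial D)$, the space of tangential $H^{-1/2}$ fields with surface divergence in $H^{-1/2}$. For $u,v\in H(\mathrm{curl};D)$,
\begin{equation}\label{eq:green}
\int_D\big((\curl u)\cdot v-u\cdot(\curl v)\big)=\int_{\partial D}(n\times u)\cdot v ,
\end{equation}
where the integral over each boundary sphere denotes a continuous pairing of the two tangential traces. For $p\in H^1(D)$ one has $(\nabla p)_T=\Grad(p|_{\partial D})$ on $\partial D$. An $L^2$ field with divergence in $L^2$ has a normal trace in $H^{-1/2}$. On a sphere interior to $D$, these normal and tangential traces are the same from both sides.

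\smallskip
\noindent\emph{The div--curl estimate} (\cite[Sections 2 and 3]{ABDG}). Let $B$ be a ball and $m\ge0$ an integer. If $u\in L^2(B)^3$ has curl and divergence in $H^m(B)$, and $\nu\cdot u=0$ on $\partial B$, then $u\in H^{m+1}(B)^3$ and
\begin{equation}\label{eq:divcurl}
\|u\|_{H^{m+1}(B)}\le C\big(\|\curl u\|_{H^m(B)}+\|\nabla\cdot u\|_{H^m(B)}\big).
\end{equation}

\smallskip
\noindent\emph{The Fredholm alternative} (a consequence of the compactness theorem in \cite{Web}). Consider Maxwell's equations in a ball at a frequency $\omega>0$, with $\nu\times E$ prescribed and with bounded, real symmetric, uniformly positive coefficients. If the homogeneous problem has only the zero solution, then the problem is solvable for every $L^2$ current and all boundary data in $H^{-1/2}(\mathrm{Div})$. We use this only for the existence of solutions to \eqref{eq:background}, and to \eqref{eq:approx} with $\rho>0$ fixed.

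\smallskip
\noindent\emph{Exterior harmonic fields.} Let $g\in C^\infty(\Sigma)$ have mean zero. Its harmonic extension $g^*$ to $B_1$ vanishes at the origin. Hence its decaying exterior harmonic extension $G(z)=|z|^{-1}g^*(z/|z|^2)$ is smooth on $\{|z|\ge1\}$ and satisfies $\partial^\gamma G=O(|z|^{-2-|\gamma|})$. As in the Poincar\'e lemma, put
\[
W(z)=\int_1^\infty\tau\,z\times(\nabla G)(\tau z)\,d\tau .
\]
For a divergence-free field $u$ one has $\curl(z\times u)=-2u-(z\cdot\nabla)u$. The curl of the integrand is therefore $-\partial_\tau\big(\tau^2(\nabla G)(\tau z)\big)$. The decay of $G$ justifies differentiation under the integral, so $W$ is smooth on $\{|z|\ge1\}$ and
\begin{equation}\label{eq:W}
\curl W=\nabla G,\qquad|G(z)|+|W(z)|\le C|z|^{-2}.
\end{equation}

\end{document}
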